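\documentclass{amsart}
\usepackage[margin=3cm]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\DeclareMathOperator{\inj}{inj}

\begin{document}

\title[Gradient descent and the center of mass: a short proof]{A Short Proof That Gradient Descent Finds the Riemannian Center of Mass in Constant Nonnegative Curvature}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Afsari, Tron, and Vidal proved that, on a manifold of constant nonnegative curvature, constant step-size gradient descent converges to the global Riemannian $L^{p}$ center of mass ($2\leq p<\infty$) whenever the data and the starting point lie in a ball small enough to ensure that the center is unique. The hard part is to keep the iterates in that ball, which they do by means of a comparison theorem for secants of spherical triangles and an induction on the number of points. We replace both by one application of Jensen's inequality to $\theta\cot\theta$: on the sphere, each iterate is a nonnegative linear combination of the previous iterate and the data. This yields the whole theorem, including the trapping of the iterates in the convex hull of the data. We also prove directly the uniqueness result on which the original argument relies, so no comparison theorem is used at any stage.
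\end{abstract}

\maketitle

\section{Introduction and Outline}
A Riemannian center of mass of points $x_{1},\ldots,x_{N}$ in a manifold $M$ is a minimizer of a weighted sum of their squared distances or, more generally, of the $p^{\mathrm{th}}$ powers of these distances \cite{Karcher,Afsari}. It is the usual way of averaging directions and rotations, and it is commonly computed by gradient descent with a fixed step-size.

The cost function can be nonsmooth far from the data and can have spurious local minimizers. On a sphere it need not be convex even on a convex ball containing the data. Decreasing the cost is therefore not enough, and one has to control where the iterates go. Afsari, Tron, and Vidal conjectured that, for a natural range of step-sizes, the iterates never leave the ball containing the data and converge to the global center. Their main theorem \cite[Theorem 3.6]{ATV} confirms this when the curvature is constant and nonnegative, a case which includes $\mathbb{S}^{n}$, $\mathbb{RP}^{n}$, $SO(3)$, and flat tori.\footnote{All references to and comparisons with \cite{ATV} concern its arXiv version.}

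Our aim is to give a simpler proof of that theorem. Section \ref{sec:prelim} fixes the setting and reviews earlier work. Subsection \ref{sec:comb} contains the new step, Proposition \ref{prop:comb}, which confines the iterates. Subsection \ref{sec:zero} shows that a zero of the gradient in the ball is the global center. This fact is known, and a reader content to quote it from \cite{Afsari}, as \cite{ATV} does, may skip that subsection. The convergence result, Theorem \ref{thm:main}, is stated and proved in Subsection \ref{sec:conv}, and Section \ref{sec:conc} closes with brief comments.

\section{Preliminaries and prior work}\label{sec:prelim}
\subsection{Preliminaries on the Center of Mass and the Model Spaces}
\subsubsection{Notations and the algorithm}\label{sec:notation}
Throughout, $M$ is a complete connected $n$-dimensional Riemannian manifold of constant sectional curvature $\Delta\geq 0$ (with $\Delta=0$ if $n=1$), with distance $d$ and injectivity radius $\inj M$. We fix an open ball $B=B(o,\rho)$ whose radius is a real number satisfying
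\begin{equation}
0<\rho\leq r_{\mathrm{cx}}=\tfrac{1}{2}\min\{\inj M,\ \pi/\sqrt{\Delta}\}\qquad(\pi/\sqrt{0}=\infty).
\end{equation}
We also fix data $x_{1},\ldots,x_{N}\in B$, weights $w_{i}\geq 0$ with sum $1$, and $2\leq p<\infty$, and we put
\begin{equation}\label{eq:fH}
f_{p}(x)=\frac{1}{p}\sum_{i}w_{i}\,d^{p}(x,x_{i}),\qquad H=(p-1)(2\rho)^{p-2}.
\end{equation}
Distances between points of $B$ are less than $\inj M$. Hence $f_{p}$ is $C^{1}$ on $B$, where (with $0^{0}=1$)
\begin{equation}\label{eq:grad}
\nabla f_{p}(x)=-\sum_{i}w_{i}\,d^{p-2}(x,x_{i})\exp_{x}^{-1}x_{i}.
\end{equation}
Gradient descent with constant step-size $t>0$ is the iteration
\begin{equation}\label{eq:gd}
x^{k+1}=\exp_{x^{k}}\big(-t\nabla f_{p}(x^{k})\big).
\end{equation}
In the terminology of \cite{ATV}, $x^{k+1}$ \emph{continuously stays} in a set if that set contains the whole arc $\exp_{x^{k}}(-s\nabla f_{p}(x^{k}))$, $0\leq s\leq t$. A set is \emph{strongly convex} if each pair of its points is joined by exactly one minimizing geodesic of $M$ and the set contains this geodesic. The \emph{convex hull} of the data is the smallest strongly convex set containing them.

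\subsubsection{Passing to the sphere or to Euclidean space}\label{sec:model}
Multiplying all distances by $c$ multiplies both the vector field (\ref{eq:grad}) and $H$ by $c^{p-2}$, so it leaves the iteration unchanged if $tH$ is kept fixed. We therefore assume $\Delta\in\{0,1\}$ in all proofs.

By the Killing--Hopf theorem \cite[Chapter 8]{doCarmo} there is a Riemannian covering $P:\tilde{M}\to M$, where $\tilde{M}=\mathbb{R}^{n}$ if $\Delta=0$ and $\tilde{M}=\mathbb{S}^{n}\subset\mathbb{R}^{n+1}$ if $\Delta=1$. Let $\tilde{d}$ be the distance of $\tilde{M}$ and choose $\tilde{o}$ with $P(\tilde{o})=o$. Since $2\rho\leq\inj M$, the map $P$ takes $B(\tilde{o},2\rho)$ diffeomorphically onto $B(o,2\rho)$. It also preserves all distances up to $2\rho$, because geodesics of $M$ of at most that length are minimizing. So $P$ identifies the closed ball $\bar{B}(\tilde{o},\rho)$ isometrically with $\bar{B}=\bar{B}(o,\rho)$, and from now on we regard $\bar{B}$ as a subset of both spaces.

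Thus $B$ is a Euclidean ball or a cap in the open hemisphere $\{y:\langle y,o\rangle>0\}$, and the unique minimizing geodesic between two of its points is the usual segment or arc. In particular, $B$ and all smaller closed balls centered at $o$ are strongly convex, and the convex hull of the data lies in $B$.

\subsubsection{The exponential map of the sphere}
For $0\leq\theta<\pi$ put $b(\theta)=\theta\cot\theta$ and $\sigma(\theta)=\theta/\sin\theta$, with $b(0)=\sigma(0)=1$. On $(0,\pi)$ we have
\[
b'=\frac{\sin\theta\cos\theta-\theta}{\sin^{2}\theta},\qquad b''=\frac{2(b-1)}{\sin^{2}\theta},\qquad \sigma'=\frac{1-b}{\sin\theta}.
\]
The first formula shows that $b$ is \emph{decreasing}, so $b\leq 1$. The other two then show that $b$ is \emph{concave} and $\sigma$ is \emph{increasing}. The formula $\exp_{x}v=x\cos\|v\|+\frac{v}{\|v\|}\sin\|v\|$ on $\mathbb{S}^{n}$ can be rewritten as
\begin{equation}\label{eq:exp}
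\sigma(\|v\|)\exp_{x}v=v+b(\|v\|)\,x\qquad(v\perp x,\ \|v\|<\pi).
\end{equation}

\subsubsection{A bound on the second derivative of the cost}
Along any unit speed geodesic $\gamma$ in $B$,
\begin{equation}\label{eq:hess}
(f_{p}\circ\gamma)''\leq H.
\end{equation}
To check this standard estimate, let $\theta(s)=d(\gamma(s),x_{i})$, so that $\theta<2\rho$. Where $\theta>0$ we have $|\theta'|\leq 1$. Differentiating $\theta^{2}=\|\gamma-x_{i}\|^{2}$ twice gives $\theta\theta''=1-\theta'^{2}$ in $\mathbb{R}^{n}$, and differentiating $\cos\theta=\langle\gamma,x_{i}\rangle$ twice gives $\theta\theta''=b(\theta)(1-\theta'^{2})\leq 1-\theta'^{2}$ in $\mathbb{S}^{n}$. In both cases
\[
(\theta^{p}/p)''=\theta^{p-2}\big((p-1)\theta'^{2}+\theta\theta''\big)\leq(p-1)\theta^{p-2}\leq H.
\]
Near a zero $s_{0}$ of $\theta$ we have $\theta=|s-s_{0}|$, so $\theta^{p}/p$ is $C^{2}$ and obeys the same bound. Averaging over $i$ gives (\ref{eq:hess}).

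\subsection{Prior work}\label{sec:prior}
Buss and Fillmore \cite{Buss} studied the iteration (\ref{eq:gd}) on spheres for $p=2$ and $t=1$. Le \cite{Le} and Groisser \cite{Groisser} obtained convergence from contraction estimates, which require a ball much smaller than $B(o,r_{\mathrm{cx}})$. The only earlier proof we know for the full radius is that of \cite{ATV}. It compares secants of spherical and planar triangles by spherical trigonometry and the concavity of $u\mapsto\cot(1/u)$, translates the comparison into a statement about weighted combinations of two points, and passes to $N$ points by induction \cite[Theorem 3.1, Proposition 3.2, Theorem 3.3]{ATV}. The limit is then identified by the uniqueness theorem of Afsari \cite{Afsari}.

We keep the overall plan of \cite{ATV}, namely confinement followed by the standard descent argument. The statement of Proposition \ref{prop:comb} is essentially their Theorem 3.3, and our contribution is its proof. A related fact, which we do not use, is known in optimal transport: Loeper's maximum principle on the sphere \cite{Loeper} implies that hemispheres containing $x$ are convex in exponential coordinates at $x$.

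Proposition \ref{prop:zero} is a special case of \cite[Theorem 2.1]{Afsari}, and the reflection in the second half of our proof is an idea from that paper. The first half treats the cost as a convex function of the ambient coordinates. Similar devices are used by Lou et al.\ \cite{Lou} in hyperbolic space and by Sch\"otz \cite[Proposition A.1]{Schotz} on the sphere.

\section{Convergence in Constant Nonnegative Curvature (A Short Proof)}\label{sec:main}
\subsection{Riemannian convex combinations via Jensen's inequality}\label{sec:comb}
A gradient step averages the data in the tangent space at the current point. The next proposition says that such an average respects convex sets.

\begin{proposition}\label{prop:comb}
Let $S\subset B$ be strongly convex, let $x,y_{1},\ldots,y_{N}\in S$, and let $a_{i}\geq 0$ with $\sum_{i}a_{i}\leq 1$. Then $\exp_{x}\big(\sum_{i}a_{i}\exp_{x}^{-1}y_{i}\big)\in S$.
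\end{proposition}
\begin{proof}
Adding $x$ to the list of points $y_{i}$, with the missing weight, we may assume $\sum_{i}a_{i}=1$. If $\Delta=0$, the point in question is $\sum_{i}a_{i}y_{i}\in S$.

If $\Delta=1$, put $v_{i}=\exp_{x}^{-1}y_{i}$, $\theta_{i}=\|v_{i}\|$, $v=\sum_{i}a_{i}v_{i}$, and $\theta=\|v\|\leq\sum_{i}a_{i}\theta_{i}<\pi$. Applying (\ref{eq:exp}) to $v$ and to each $v_{i}$ gives
\begin{equation}\label{eq:key}
\sigma(\theta)\exp_{x}v=\sum_{i}a_{i}\sigma(\theta_{i})\,y_{i}+\Big(b(\theta)-\sum_{i}a_{i}b(\theta_{i})\Big)x.
\end{equation}
Since $b$ is decreasing and concave, $b(\theta)\geq b(\sum_{i}a_{i}\theta_{i})\geq\sum_{i}a_{i}b(\theta_{i})$. So the unit vector $\exp_{x}v$ is a nonnegative linear combination of points of $S$. The cone $\{\lambda y:\lambda>0,\ y\in S\}$ is closed under addition, because a positive combination of two points of $S$ is a positive multiple of a point on the shortest arc between them. Hence $\exp_{x}v\in S$.
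\end{proof}

\subsection{A zero of the gradient is the global center}\label{sec:zero}
Formula (\ref{eq:exp}) also gives an elementary proof of the uniqueness result that we need.

\begin{proposition}\label{prop:zero}
If $z\in B$ and $\nabla f_{p}(z)=0$, then $f_{p}(y)>f_{p}(z)$ for every $y\in M\setminus\{z\}$.
\end{proposition}
\begin{proof}
If $f_{p}(z)=0$, every data point of positive weight equals $z$ and the claim is clear. Assume $f_{p}(z)>0$.

\emph{The case $M=\tilde{M}$.} On $\mathbb{R}^{n}$ the function $f_{p}$ is strictly convex and we are done. On $\mathbb{S}^{n}$ we have $f_{p}(y)=\sum_{i}w_{i}g(\langle y,x_{i}\rangle)$ with $g(u)=\frac{1}{p}(\arccos u)^{p}$. This $g$ is convex on $[-1,1]$, because $g'(\cos\theta)=-\theta^{p-2}\sigma(\theta)$ decreases with $\theta$. Put $\theta_{i}=d(z,x_{i})$. Bounding $g$ below by its tangent line at each $\cos\theta_{i}$, we get
\[
f_{p}(y)\geq f_{p}(z)+\langle m,z-y\rangle,\qquad\text{where } m=\sum_{i}w_{i}\theta_{i}^{p-2}\sigma(\theta_{i})\,x_{i}.
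\]
By (\ref{eq:exp}) and (\ref{eq:grad}), $m=-\nabla f_{p}(z)+\lambda z=\lambda z$ for some real $\lambda$. Both $\langle m,o\rangle$ and $\langle z,o\rangle$ are positive, so $\lambda>0$. Therefore $f_{p}(y)-f_{p}(z)\geq\lambda(1-\langle z,y\rangle)>0$ for $y\neq z$.

\emph{The general case.} By the first case and Subsection \ref{sec:model}, the claim holds for $y\in\bar{B}$. So let $r=d(o,y)>\rho$. It suffices to find $y'\in B$ with $d(y',x_{i})<d(y,x_{i})$ for all $i$, since then $f_{p}(y)>f_{p}(y')\geq f_{p}(z)$. If $r\geq 2\rho$, take $y'=o$. Otherwise let $\tilde{y}$ be the lift of $y$ in $B(\tilde{o},2\rho)$, and let $y'$ be the point at distance $2\rho-r$ from $\tilde{o}$ on the minimizing geodesic from $\tilde{o}$ to $\tilde{y}$.

The triangle inequality gives $d(y',x_{i})<3\rho-r$, so only indices with $d(y,x_{i})<3\rho-r$ need attention. For these, the triangle $ox_{i}y$ has perimeter less than $4\rho$. A minimizing geodesic from $x_{i}$ to $y$ thus stays in $B(o,2\rho)$ and lifts to a curve from $x_{i}$ to $\tilde{y}$, whence $\tilde{d}(\tilde{y},x_{i})\leq d(y,x_{i})$. Finally, the perpendicular bisector of $y'$ and $\tilde{y}$ in $\tilde{M}$ is a hyperplane or great hypersphere tangent to $\partial B$ at their midpoint, and the open ball $B$ lies strictly on the side of $y'$. Hence $d(y',x_{i})<\tilde{d}(\tilde{y},x_{i})\leq d(y,x_{i})$.
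\end{proof}

\subsection{The convergence theorem}\label{sec:conv}
The two propositions give \cite[Theorem 3.6]{ATV} in full.

\begin{theorem}[Afsari--Tron--Vidal]\label{thm:main}
Let $M$ be complete with constant sectional curvature $\Delta\geq 0$, let $2\leq p<\infty$, and let the data $x_{1},\ldots,x_{N}$ and the starting point $x^{0}$ lie in $B(o,\rho)$, where $\rho\leq r_{\mathrm{cx}}$. Run the iteration \eqref{eq:gd} with
\[
0<t\leq\frac{1}{H}=\frac{1}{(p-1)(2\rho)^{p-2}}\qquad(\text{that is, } 0<t\leq 1\text{ when }p=2).
\]
Then $f_{p}$ has a unique minimizer $\bar{x}_{p}$ on $M$, and:
\begin{enumerate}
\item every iterate is well-defined and continuously stays in $B(o,\rho)$;
\item if $x^{k'}$ is in the convex hull of the data, then so is $x^{k}$ for all $k\geq k'$;
\item $f_{p}(x^{k+1})\leq f_{p}(x^{k})$, and the inequality is strict unless $x^{k}=\bar{x}_{p}$;
\item $x^{k}\to\bar{x}_{p}$ as $k\to\infty$.
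\end{enumerate}
\end{theorem}
\begin{proof}
For $x\in B$ and $0\leq s\leq t$, formula (\ref{eq:grad}) reads
\[
-s\nabla f_{p}(x)=\sum_{i}a_{i}\exp_{x}^{-1}x_{i},\qquad a_{i}=s\,w_{i}\,d^{p-2}(x,x_{i})\geq 0,\qquad\sum_{i}a_{i}\leq t(2\rho)^{p-2}\leq 1.
\]
By Proposition \ref{prop:comb}, once an iterate lies in a strongly convex set $S\subset B$ containing the data, all later iterates are defined and continuously stay in $S$. Taking $S=B$ gives (1), and taking the convex hull gives (2). Taking a closed ball $\bar{B}(o,\rho')$ with $\rho'<\rho$ that contains $x^{0}$ and the data shows that the iterates lie in a compact subset of $B$.

By (1), the bound (\ref{eq:hess}) holds along each step, so Taylor's formula gives
\begin{equation}\label{eq:descent}
f_{p}(x^{k+1})\leq f_{p}(x^{k})-t\Big(1-\frac{tH}{2}\Big)\|\nabla f_{p}(x^{k})\|^{2}.
\end{equation}
As $f_{p}\geq 0$ and $tH<2$, it follows that $\|\nabla f_{p}(x^{k})\|\to 0$. By compactness the iterates have a limit point, and every limit point is a zero of $\nabla f_{p}$ in $B$. By Proposition \ref{prop:zero}, any such zero is the unique minimizer $\bar{x}_{p}$ of $f_{p}$ on $M$. This proves (4), and together with (\ref{eq:descent}) it proves (3).
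\end{proof}

\begin{remark}
The proof uses only $t\leq(2\rho)^{2-p}$ and $t<2/H$. For $p>2$ this is a longer interval of step-sizes than the one in the theorem, and for $p\geq 3$ it is all of $(0,2/H)$.
\end{remark}

\section{Concluding Remarks}\label{sec:conc}
Confinement of the iterates comes down to the sign of the coefficient of $x$ in (\ref{eq:key}). In the hyperboloid model of hyperbolic space the same identity holds with $\theta/\sinh\theta$ and $\theta\coth\theta$ in place of $\sigma$ and $b$. The function $\theta\coth\theta$ is increasing and convex, so the sign is reversed. This accounts for the observation in \cite[Remark 3.5]{ATV} that a full step can leave the convex hull in negative curvature. The identity depends on having a linear model of the space, and we make no claim about the conjecture of \cite{ATV} in variable curvature.

\begin{thebibliography}{10}

\bibitem{Afsari}
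B.~Afsari, \emph{Riemannian $L^{p}$ center of mass: existence, uniqueness, and convexity}, Proc. Amer. Math. Soc. \textbf{139} (2011), 655--673.

\bibitem{ATV}
B.~Afsari, R.~Tron, and R.~Vidal, \emph{On the convergence of gradient descent for finding the Riemannian center of mass}, arXiv:1201.0925 (2012); journal version in SIAM J. Control Optim. \textbf{51} (2013), 2230--2260.

\bibitem{Buss}
S.~R. Buss and J.~P. Fillmore, \emph{Spherical averages and applications to spherical splines and interpolation}, ACM Trans. Graph. \textbf{20} (2001), 95--126.

\bibitem{doCarmo}
M.~P. do Carmo, \emph{Riemannian Geometry}, Birkh\"auser, Boston, 1992.

\bibitem{Groisser}
D.~Groisser, \emph{Newton's method, zeroes of vector fields, and the Riemannian center of mass}, Adv. in Appl. Math. \textbf{33} (2004), 95--135.

\bibitem{Karcher}
H.~Karcher, \emph{Riemannian center of mass and mollifier smoothing}, Comm. Pure Appl. Math. \textbf{30} (1977), 509--541.

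\bibitem{Le}
H.~Le, \emph{Locating Fr\'echet means with application to shape spaces}, Adv. in Appl. Probab. \textbf{33} (2001), 324--338.

\bibitem{Loeper}
G.~Loeper, \emph{Regularity of optimal maps on the sphere: the quadratic cost and the reflector antenna}, Arch. Ration. Mech. Anal. \textbf{199} (2011), 269--289.

\bibitem{Lou}
A.~Lou, I.~Katsman, Q.~Jiang, S.~Belongie, S.-N. Lim, and C.~De~Sa, \emph{Differentiating through the Fr\'echet mean}, Proc. ICML 2020; arXiv:2003.00335.

\bibitem{Schotz}
C.~Sch\"otz, \emph{Weighted power Fr\'echet means in metric spaces with curvature bounded above}, arXiv:2610.00501 (2026).

\end{thebibliography}

\end{document}
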